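\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\mv}[1]{\langle #1\rangle}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1}\ }

\begin{document}

\title{Environmentally-friendly GR(1) Synthesis\\ in Nearly Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A strategy for a GR(1) specification is \emph{non-conflicting} if it never takes away the environment's ability to meet its assumptions. Majumdar, Piterman and Schmuck gave an algorithm that synthesizes such strategies, and conjectured that its enumerative running time can be brought down to that of ordinary GR(1) synthesis. We prove this conjecture and also improve the bound for the ordinary problem. For $N$ states, $M$ transitions, $m$ assumptions and $n$ guarantees, we solve both problems deterministically in time $O(mnN^2\log(2M/N))$. The best previous bound for ordinary GR(1) games was $O(mn\min\{NM,N^{2.5}\})$. Our non-conflicting strategies have $m+n$ memory states, which is optimal. The same method solves parity games with any fixed number of priorities in time $N^2\log^{O(1)}N$.
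\end{abstract}

\section{Introduction}\label{sec:intro}

Specifications in reactive synthesis are usually implications: the system owes its guarantees only if the environment keeps its assumptions. In the GR(1) fragment~\cite{BJPPS12}, each side of the implication asks that certain sets of states be visited infinitely often. A system can satisfy such a specification by obstructing the environment, which is rarely what the designer wants.

Majumdar, Piterman and Schmuck~\cite{MPS19} rule this out by asking for a \emph{non-conflicting} strategy. After every finite interaction it must still be possible for the environment to meet all its assumptions. They characterize the winning states by a 4-nested fixed point. For $N$ states, $M$ transitions, $m$ assumptions and $n$ guarantees, their enumerative algorithm takes time $O(mnN^2M)$. It requires that every play meeting the guarantees also meets the assumptions. If this fails, assumptions are added to the guarantees, and $n$ grows to as much as $m+n$. Ordinary GR(1) games can be solved in time $O(mnNM)$~\cite{JP06}, and it is conjectured in~\cite[Sec.~5]{MPS19} that the gap can be closed, for instance through a parity game.

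\runin{Contribution}
We close this gap, with no hypothesis on the game, and then go below the known bound for the ordinary problem. All running times are deterministic and refer to a RAM with words of logarithmic length.

\begin{center}\small
\begin{tabular}{l@{\quad}l@{\quad}l}
\hline
 & previously & this paper\\
\hline
non-conflicting GR(1) & $O(m(m+n)N^2M)$ \cite{MPS19} & $O(mnN^2\log\frac{2M}{N})$\\[2pt]
\quad memory states & $m(m+n)$ \cite{MPS19} & $m+n$, optimal\\[2pt]
ordinary GR(1) & $O(mn\min\{NM,N^{2.5}\})$ \cite{JP06,CDHL16} & $O(mnN^2\log\frac{2M}{N})$\\[2pt]
parity, 3 priorities & $O(\min\{NM,N^{2.5}\})$ \cite{Jur00,CHL17} & $O(N^2\log\frac{2M}{N})$\\[2pt]
parity, $O(1)$ priorities & $NM\log^{O(1)}N$ \cite{JL17,FJSSW17} & $N^2\log^{O(1)}N$\\
\hline
\end{tabular}
\end{center}

\noindent
The new GR(1) bound is never worse than $O(mnNM)$. On dense graphs with fixed $m$ and $n$, it is within a logarithmic factor of the number of transitions.

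There are two ingredients. The first is a lifting algorithm for progress measures whose cost hardly depends on the number of edges. The second is a reduction of non-conflicting synthesis to a parity game with only three priorities. It treats each end component that avoids an assumption as a single node, which the system has to leave.

\runin{Motivating Example}
Let the system own $q_0,q_3$ and the environment own $q_1,q_2$, with transitions
\[
q_0\to q_1,q_2,\qquad q_1\to q_0,\qquad q_2\to q_0,q_3,\qquad q_3\to q_1 .
\]
The assumption is to visit $q_2$ infinitely often, and the guarantee is to visit $q_3$ infinitely often. The system wins the ordinary game from every state by staying in the loop $q_0q_1$. Moreover, $q_2$ and $q_3$ are reachable from every state. Still, no winning strategy is non-conflicting. Such a strategy would have to leave the loop again and again, and the environment could return from $q_2$ to $q_0$ each time.

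So it is not enough to solve the ordinary game and prune the states that cannot reach the goals. What is wrong with the loop is that the environment cannot leave it by its own choice: it is an end component. We show that end components account for the entire difference between the two problems.

\runin{Related Work}
Non-conflicting synthesis is an instance of obliging games~\cite{CHL10} and is close to cooperative synthesis~\cite{BEK15}. Hausmann and Piterman~\cite{HP24} improved the bounds for obliging games with general Emerson--Lei objectives. Collapsing end components is a standard step for Markov decision processes~\cite{dA97}, and end components are also used to combine sure and probabilistic objectives~\cite{AKV16,BRR17}.

Progress measures for parity games are due to Jurdzi\'nski~\cite{Jur00}, and ranks that cycle through the assumptions to Juvekar and Piterman~\cite{JP06}. The $N^{2.5}$ bounds of Chatterjee et al.~\cite{CHL17,CDHL16} are the best we know for three priorities and for GR(1) on dense graphs.\footnote{An $O(N^2)$ bound for three priorities is claimed in~\cite{Kle14}, but Algorithm~1 there is incorrect. Take edges $x\to x$, $x\to y$, $y\to z$, $z\to z$, where $x,z$ are accepting, $y$ is rejecting, and the opponent owns $x$. Every play is winning, but the algorithm returns the winning region $\{y,z\}$.} Lifting over universal trees~\cite{JL17}, recently extended to Emerson--Lei games~\cite{HJP26}, pays for every edge once per label and is therefore at least cubic in its bound for dense graphs. Polynomial bounds for arbitrarily many priorities have recently been reported, with exponents above $100$~\cite{Poly26}.

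Our lifting algorithm borrows from three sources. Storing old labels on arcs and using counters to make labels jump is the technique of Bender, Fineman, Gilbert and Tarjan~\cite{BFGT16} for incremental cycle detection. Controlling one player's edges at their targets is reminiscent of the $O(N^2)$ algorithm for B\"uchi games by Chatterjee and Henzinger~\cite{CH14}. Our sets of labels are the universal trees of Jurdzi\'nski and Lazi\'c~\cite{JL17}. What we add is that these trees can carry capacities under which the jumps are sound for the edges of both players.

\section{Two Player Games and the Synthesis Problem}\label{sec:prelim}

\subsection{Two Player Games}

\runin{Game Graphs and Strategies}
A game graph $H=(Q^0,Q^1,\delta)$ has disjoint finite sets $Q^0$ of environment states and $Q^1$ of system states. Each state $q$ has a non-empty set $\delta(q)$ of successors, all owned by the other player. We put $Q=Q^0\cup Q^1$, $N=|Q|$ and $M=\sum_q|\delta(q)|\ge N$. A \emph{play} is an infinite path. A system \emph{strategy} $f$ assigns a successor to every finite path ending in $Q^1$, and a path is \emph{compliant} if it follows $f$. A strategy has $k$ \emph{memory states} if its move and its next memory value depend only on the current state and the current memory value, which ranges over $k$ values. For $P\subseteq Q$ let
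\[
\Pre(P)=\{q\in Q^1\mid\delta(q)\cap P\ne\emptyset\}\cup\{q\in Q^0\mid\delta(q)\subseteq P\}.
\]

\runin{End Components}
A set $C\subseteq Q$ is an \emph{end component} if it induces a strongly connected graph with at least one edge and $\delta(q)\subseteq C$ for all $q\in C\cap Q^0$. In particular $C\subseteq\Pre(C)$. An \emph{exit} of $C$ is a state outside $C$ with a predecessor in $C$.

The end components that are maximal among those avoiding a set $A$ are pairwise disjoint. They can be computed in time $O(N^2)$: redirect the transitions leaving $A$ to a new sink and apply the $O(N^2)$ algorithm for maximal end components of~\cite{CH14}.

\runin{Parity Games and Measures}
We write parity games as graphs with three kinds of \emph{nodes}, each with at least one successor. The system moves at \emph{min-nodes} and the environment at \emph{max-nodes}; these \emph{branching} nodes have priority $0$. A \emph{unary} node has exactly one successor and a priority in $[0;2h]$, where $h\ge1$. The system wins a play if the largest priority seen infinitely often is even.

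Let $L\subseteq\mathbb N^h$ be a non-empty set of \emph{labels} $x=(x_h,\dots,x_1)$, ordered lexicographically, and let $\top$ lie above all labels. We call the elements of $L$ \emph{finite} values. The truncation $x|_p$ deletes all $x_i$ with $2i-1<p$. Let $g_p(x)$ be the least $y\in L$ with $y|_p\ge x|_p$, where the inequality must be strict if $p$ is odd. If there is no such $y$, or if $x=\top$, then $g_p(x)=\top$. These maps are monotone. For $h=1$ and $x\in L$, the values $g_0(x)$, $g_1(x)$, $g_2(x)$ are $x$, the next element of $L\cup\{\top\}$, and $\min L$.

A \emph{measure} is a map $\ell$ from nodes to $L\cup\{\top\}$ such that
\begin{equation}\label{eq:measure}
\ell(v)\ \ge\ \begin{cases}
\min_{v\to u}\ell(u) & \text{if $v$ is a min-node,}\\
\max_{v\to u}\ell(u) & \text{if $v$ is a max-node,}\\
g_p(\ell(u)) & \text{if $v$ is unary with priority $p$ and successor $u$.}
\end{cases}
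\end{equation}
It is \emph{tight} if equality holds at all min-nodes. By the Knaster--Tarski theorem there is a least measure, and it satisfies \eqref{eq:measure} with equality everywhere.

\begin{proposition}[\cite{Jur00}]\label{prop:jur}
For finite $L$, every measure is $\top$ outside the winning region of the system. If $L=[0;K]^h$ and there are at most $K$ unary nodes, the least measure is finite on that whole region.
\end{proposition}

\subsection{The Considered Synthesis Problem}

A GR(1) game consists of $H$, assumptions $A_1,\dots,A_m\subseteq Q$ and guarantees $G_1,\dots,G_n\subseteq Q$, with $m,n\ge1$. A play \emph{meets} a set if it visits it infinitely often. A strategy is \emph{winning} from $q$ if every compliant play from $q$ that meets all assumptions meets all guarantees. It is \emph{non-conflicting} from $q$ if every finite compliant path from $q$ extends to a compliant play that meets all assumptions.

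\begin{problem}[\cite{MPS19}]\label{prob}
Compute the set $W$ of states from which some strategy is both winning and non-conflicting, together with such a strategy.
\end{problem}

\noindent
Both properties are inherited by the residual strategy after a compliant path. So all plays compliant with such a strategy stay in $W$, and $W\subseteq\Pre(W)$.

\section{Algorithmic Solution for Parity Games}\label{sec:lift}

The usual lifting algorithm inspects the edges at a node whenever its label changes, which costs $|L|$ per edge. We postpone most of these inspections, and we use the remaining ones as evidence that a label may jump.

\runin{Arcs and Capacities}
An edge from a max-node $v$ to a node $u$ gives the \emph{arc} $(u,v)$. An edge from a min-node $u$ to a node $v$ also gives an arc $(u,v)$. Thus the edges of the environment are reversed and those of the system are not. Every tight measure $\tau$ satisfies
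\begin{equation}\label{eq:arc}
\tau(u)\le\tau(v)\qquad\text{for every arc }(u,v).
\end{equation}
There are at most two arcs from $u$ to $v$. Let $d(v)$ be the number of arcs into $v$.

Fix a finite $L$ and an ordered tree whose leaves, from left to right, are the labels. Each inner vertex has two or three children. We call it a \emph{block} and identify it with the interval $D\subseteq L$ of its leaves. Each block has a \emph{capacity} $c(D)\in\mathbb N$. A measure $\tau$ \emph{respects} the capacities if, for all nodes $v$ and blocks $D$, at most $c(D)$ arcs $(u,v)$ have $\tau(u)\in D$.

Suppose that we know such a tight $\tau$ exists, and that more than $c(D)$ arcs into $v$ start at nodes whose labels have reached $D$. By \eqref{eq:arc}, $\tau(v)$ must then lie above $D$. The algorithm exploits this without knowing $\tau$.

\runin{The Algorithm}
We keep a label $\ell(v)$ for every node and a \emph{key} $k(e)$ for every arc, all initially $\min L$. We also keep a counter $z(v,D)$, initially $0$, for every node and block. To \emph{raise $v$ to $x$} is to set $\ell(v):=\max\{\ell(v),x\}$.

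An arc $e=(u,v)$ will be \emph{refreshed} only when
\begin{equation}\label{eq:pre}
k(e)\le\ell(u)\le\ell(v)\qquad\text{and}\qquad k(e)<\ell(v).
\end{equation}
A refresh sets $k(e):=\ell(v)$. If the new key is finite, let $D$ be the smallest block containing the old and the new key, and increment $z(v,D)$. If now $z(v,D)>2c(D)$, then $v$ \emph{jumps}: it is raised to the first element of $L\cup\{\top\}$ above $D$.

The algorithm runs the following tasks, each in an endless loop. A task is interrupted only when it waits, and the algorithm stops when all tasks wait for conditions that are false.
\begin{description}
\item[(U)] For each unary node $v$ with priority $p$ and successor $u$: let $x:=\ell(u)$, raise $v$ to $g_p(x)$, and wait until $\ell(u)>x$.
\item[(Max)] For each arc $e=(u,v)$ given by an edge of a max-node $v$: wait until $\ell(u)>k(e)$, raise $v$ to $\ell(u)$, and refresh $e$.
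\item[(Min)] For each min-node $u$: among the arcs given by its edges, take one $e=(u,v)$ with least key. Raise $u$ to $k(e)$ and let $x:=\ell(u)$. If $\ell(v)>x$, refresh $e$. Otherwise wait until $\ell(v)>x$.
\end{description}
In (Min), the same arc is taken until it is refreshed. The next theorem is proved in Appendix~\ref{app:lift}.

\begin{theorem}\label{thm:lift}
Consider a parity game with nodes $V$ and edges $E$, and suppose that the maps $g_p$ can be evaluated in constant time. The algorithm returns a measure $\ell$ with $\ell\le\tau$ for every tight measure $\tau$ that respects the capacities. It runs in time
\[
O\Big(|V||L|+|E|+\sum_{v\in V}\sum_{D}\min\{c(D)+1,\,d(v)\}\Big).
\]
\end{theorem}

\section{Algorithmic Solution for GR(1) Winning Conditions}\label{sec:gr1}

We turn Problem~\ref{prob} into a parity game $\Hh$ with priorities $0,1,2$. Let $\Cc_b$ be the family of end components that are maximal among those avoiding $A_b$, and let $F_b=Q\setminus(A_b\cup\bigcup\Cc_b)$.

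The game has $n+m$ \emph{lines}. Line $t$ has a target $T_t$ and a set $B_t$ of indices of assumptions that the system may avoid while it pursues this target:
\[
T_a=G_a,\ \ B_a=[1;m]\quad(a\in[1;n]),\qquad T_{n+b}=A_b,\ \ B_{n+b}=\{b\}\quad(b\in[1;m]).
\]
We write $t^+$ for the cyclic successor of $t$ in $[1;n+m]$, and $b^+$ for that of $b$ in $B_t$. A \emph{layer} is a pair $(t,b)$ with $b\in B_t$. There are $mn+m$ layers.

Layer $(t,b)$ has a min-node $[q]_{tb}$ for each state $q$ and a min-node $[C]_{tb}$ for each $C\in\Cc_b$. It also has a node $\mv q_{tb}$ for each $q$, which is a min-node if $q\in Q^1$ and a max-node otherwise. The edges are
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{(move)} & \mv q_{tb}\to[q']_{tb} & \text{if }q'\in\delta(q),\\
\text{(free)} & [q]_{tb}\to\mv q_{tb} & \text{if }q\in F_b,\\
\text{(enter)} & [q]_{tb}\to[C]_{tb} & \text{if }q\in C,\\
\text{(exit)} & [C]_{tb}\to[q]_{tb} & \text{if $q$ is an exit of $C$},\\
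\text{(step)} & [q]_{tb}\leadsto\mv q_{tb^+} & \text{for all }q,\\
\text{(skip)} & [q]_{tb}\leadsto[q]_{tb^+} & \text{for all }q,\\
\text{(skip)} & [C]_{tb}\leadsto[q]_{tb^+} & \text{if }q\in C,\\
\text{(reset)} & [q]_{tb}\leadsto\mv q_{t^+b'} & \text{if }q\in T_t,\text{ where }b'=\min B_{t^+}.
\end{array}
\]
Each edge $\leadsto$ is subdivided by its own unary node, which belongs to layer $(t,b)$. Reset nodes have priority $2$. Step and skip nodes have priority $1$ if $b=\max B_t$, and $0$ otherwise. A layer has at most $7N$ nodes and $O(M)$ edges.

\runin{Soundness}
A finite label in $\Hh$ yields a strategy in $H$ that remembers only the current line. The assumption to be avoided is read off the labels. Inside an end component the system steers along shortest paths. If the environment never follows, then the assumption fails by the environment's own choice. The details are in Appendix~\ref{app:sound}.

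\begin{theorem}\label{thm:sound}
Let $\ell$ be a measure for $\Hh$ over a finite set $L\subseteq\mathbb N$. In time $O(mnM)$ one can compute a strategy with $m+n$ memory states that is winning and non-conflicting from every $q$ with $\ell([q]_{11})\ne\top$.
\end{theorem}

\runin{Completeness}
To apply Theorem~\ref{thm:lift} we need a measure that is finite on $W$ and spread out over few labels. Let $\kappa$ be least with $2^\kappa>4N$, and let $L=[1;2^\kappa-1]$. The blocks are the open dyadic intervals
\begin{equation}\label{eq:blocks}
D=\{i\mid s2^j<i<(s+1)2^j\},\qquad 2\le j\le\kappa,\quad 0\le s<2^{\kappa-j}.
\end{equation}
The children of $D$ are its midpoint and the two parts on either side of it. We put $c(D)=4|D|$.

Although $\Hh$ has $\Theta(mnN)$ nodes, these $O(N)$ labels suffice. Arcs stay within a layer, and the skip edges keep the layers of one line nearly aligned. Appendix~\ref{app:complete} proves the following.

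\begin{theorem}\label{thm:complete}
There is a tight measure $\tau$ for $\Hh$ over $L$ that respects these capacities and is finite at $[q]_{11}$ for all $q\in W$.
\end{theorem}

\runin{Example}
In the game of Section~\ref{sec:intro}, $\Cc_1$ consists of $C=\{q_0,q_1\}$, whose only exit is $q_2$. In layer $(1,1)$, the only way to continue from $[q_0]$ or $[q_1]$ without seeing priority $1$ is through $[C]$ to $[q_2]$. Every successor of $[q_2]$ has priority $1$. By always moving from $\mv{q_2}$ to $[q_0]$, the environment avoids all resets and wins.

\runin{A Solution for Problem~\ref{prob}}
Compute the families $\Cc_b$, build $\Hh$, and run the algorithm of Section~\ref{sec:lift} with the blocks \eqref{eq:blocks}. The resulting measure satisfies $\ell\le\tau$, so $\ell([q]_{11})$ is finite for $q\in W$. Theorem~\ref{thm:sound} gives the converse and the strategy.

Together with Proposition~\ref{prop:jur}, the two theorems also give a reduction that does not depend on the solver used.

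\begin{corollary}\label{cor:red}
A state $q$ lies in $W$ if and only if the system wins $\Hh$ from $[q]_{11}$.
\end{corollary}

\section{Complexity Analysis}\label{sec:complexity}

We can now state the main result.

\begin{theorem}\label{thm:main}
For every GR(1) game, Problem~\ref{prob} can be solved deterministically in time $O(mnN^2\log(2M/N))$. The computed strategy has $m+n$ memory states. For all $m,n\ge1$ there is a game in which fewer do not suffice.
\end{theorem}

\begin{proof}
Computing the families $\Cc_b$ takes time $O(mN^2)$. The game $\Hh$ has $O(mnN)$ nodes and $O(mnM)$ edges, and $|L|<2^\kappa\le8N$. So the first two terms in Theorem~\ref{thm:lift} are $O(mnN^2)$. For each node $v$,
\[
\sum_D\min\{c(D)+1,d(v)\}\le\sum_{j=2}^{\kappa}2^{\kappa-j}\min\{2^{j+2},d(v)\}=O\big(N\log(2+d(v))\big),
\]
since each term with $2^j\le d(v)$ is $O(N)$ and the others decrease geometrically. A layer has $\Theta(N)$ nodes, whose values $d(v)$ sum to $O(M)$. By concavity of the logarithm, it contributes $O(N^2\log(2M/N))$. There are at most $2mn$ layers, and Theorem~\ref{thm:sound} adds time $O(mnM)$.

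For the lower bound on memory, take one system state with $m+n$ successors, each of which leads back to it. Let the assumptions and guarantees be the $m+n$ singletons of these successors. A strategy has just one compliant play. It is winning and non-conflicting exactly if that play meets all $m+n$ sets. This is possible, and it requires $m+n$ different moves at the same state.\qed
\end{proof}

\begin{corollary}\label{cor:ordinary}
Ordinary GR(1) games can be solved in time $O(mnN^2\log(2M/N))$. Parity games with $N$ vertices, $M$ edges and three priorities can be solved in time $O(N^2\log(2M/N))$.
\end{corollary}

\begin{proof}
Add a system state $s$ and an environment state $s'$ that lead only to each other. Add a transition from every environment state to $s$, and put $s$ into all assumptions and guarantees. Plays that reach $s$ are won by the system, so its ordinary winning region within $Q$ is unchanged. Every strategy is now non-conflicting, and Theorem~\ref{thm:main} applies.

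Up to exchanging the players, three priorities are the case $m=n=1$. The players can be made to alternate by giving each vertex one auxiliary predecessor of the other owner.\qed
\end{proof}

With other blocks, Theorem~\ref{thm:lift} handles more priorities (see Appendix~\ref{app:parity}).

\begin{theorem}\label{thm:parity}
Parity games with $N$ vertices and priorities in $[0;2h]$, where $1\le h\le N$, can be solved deterministically in time $O\big(N^2\binom{\lceil\log_2(2N+1)\rceil+h}{h}\big)$. For fixed $h$ this is $O(N^2\log^hN)$.
\end{theorem}

\section{Discussion}

Corollaries~\ref{cor:red} and~\ref{cor:ordinary} rest on reductions in both directions. For fixed $m$ and $n$, non-conflicting and ordinary GR(1) synthesis are therefore equivalent up to linear-time work and the computation of maximal end components. Future improvements for either problem will carry over to the other.

We have not obtained the bound $O(mnN^2)$, which would match the one for B\"uchi games~\cite{CH14}. The factor $\log(2M/N)$ arises because each of the smallest $\log d(v)$ block sizes may cost $\Theta(N)$ refreshes at a node $v$. We also do not go below $N^2$ on sparse graphs.

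Our algorithm is enumerative and uses space $O(mnN^2)$. It does not improve the number of symbolic steps in~\cite{MPS19}, and it has not been implemented.

\appendix

\section{Proofs for the Lifting Algorithm}\label{app:lift}

Labels and keys never decrease, and $k(e)\le\ell(v)$ holds throughout for every arc $e=(u,v)$. Both (Max) and (Min) establish \eqref{eq:pre} before they refresh. We say that a refresh of $e$ which increments $z(v,D)$ \emph{charges} $e$ to $D$.

\begin{lemma}\label{lem:charge}
When $e=(u,v)$ is charged to $D$, both $\ell(u)$ and $\ell(v)$ lie in $D$. Each arc is charged to each block at most twice, and $z(v,D)\le\min\{2c(D)+1,\,2d(v)\}$.
\end{lemma}

\begin{proof}
The new key is $\ell(v)$. By \eqref{eq:pre}, $\ell(u)$ lies between the old and the new key, and $D$ is an interval containing both. A charge moves the key from one child of $D$ to a later child, which can happen at most twice. Once $z(v,D)$ exceeds $2c(D)$, the label $\ell(v)$ is above $D$ for good, so the counter is not incremented again.\qed
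\end{proof}

\begin{lemma}\label{lem:below}
If $\tau$ is a tight measure that respects the capacities, then $\ell\le\tau$ at all times.
\end{lemma}

\begin{proof}
This holds initially. The raises in (U) and (Max) preserve it by \eqref{eq:measure} and monotonicity. In (Min), the least key is at most $\min_{u\to v}\ell(v)\le\min_{u\to v}\tau(v)\le\tau(u)$.

Consider a jump of $v$ over $D$. By Lemma~\ref{lem:charge}, more than $c(D)$ distinct arcs $(u,v)$ have been charged to $D$. For each of them, $\ell(u)$ has been in $D$, so $\min D\le\tau(u)$. Also $\tau(u)\le\tau(v)$ by \eqref{eq:arc}. If $\tau(v)\le\max D$, then all these values $\tau(u)$ lie in $D$, which violates the capacity. Hence $\tau(v)$ is above $D$.\qed
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:lift}}
Suppose the algorithm has stopped. At a unary node, the successor's label is unchanged since it was last read. At a max-node $v$, every successor $u$ has $\ell(u)\le k(e)\le\ell(v)$ for the corresponding arc $e$. A min-node $u$ waits on a successor $v$ with $\ell(v)\le x\le\ell(u)$. So $\ell$ is a measure, and Lemma~\ref{lem:below} gives $\ell\le\tau$.

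We count the iterations of the tasks. Each arc is refreshed at most once with new key $\top$. By Lemma~\ref{lem:charge}, the total number of refreshes is therefore at most
\[
R=|E|+2\sum_v\sum_D\min\{c(D)+1,d(v)\}.
\]
A task (U) makes at most $|L|+1$ iterations. Every iteration of (Max) refreshes an arc. After an iteration of (Min) that waits, the next one takes the same arc and finds $\ell(v)$ above the old value of $x$. So it either refreshes, or $\ell(u)$ has increased in the meantime. In total there are $O(|V||L|+R)$ iterations.

It remains to implement an iteration in constant amortized time.
\begin{itemize}
\item Each node has an array, indexed by $L$, of lists of the tasks that wait for its label to exceed a given value. A raise moves the lists that it passes to a queue of ready tasks. Scanning the array costs $O(|L|)$ per node in total.
\item Each min-node keeps the arcs given by its edges in buckets indexed by key. The least key never decreases, so finding it costs $O(|L|)$ per node in total.
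\item The block of a refresh is a lowest common ancestor, which can be found in constant time after linear preprocessing of the tree~\cite{HT84}.
\end{itemize}
There are fewer than $|L|$ blocks, so all arrays and counters are initialized in time $O(|V||L|+|E|)$.\qed

\section{Proofs for GR(1) Winning Conditions}

\subsection{Soundness}\label{app:sound}

Let $\ell$ be a measure for $\Hh$. For all layers $(t,b)$ and all $q\in C\in\Cc_b$, replace $\ell([q]_{tb})$ by its minimum with $\ell([C]_{tb})$. Since $[C]_{tb}$ is a successor of the min-node $[q]_{tb}$, the result is still a measure, and
\begin{equation}\label{eq:norm}
\ell([q]_{tb})\le\ell([C]_{tb})\qquad\text{for }q\in C\in\Cc_b.
\end{equation}
Let $Z_t$ be the set of states $q$ for which $\ell([q]_{tb})$ is finite for some $b\in B_t$. For $q\in Z_t$ define, in the lexicographic order,
\[
\rank_t(q)=\min_{b\in B_t}\big(\ell([q]_{tb}),\,-b\big).
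\]
Suppose a step or skip node of layer $(t,b)$ has label at most $i\ne\top$ and successor $v$. Then
\begin{equation}\label{eq:strict}
(\ell(v),-b^+)<(i,-b).
\end{equation}
Indeed, $\ell(v)<i$ if $b=\max B_t$, and otherwise $\ell(v)\le i$ and $b^+>b$.

Fix $t$ and a value $(i,-b)$ of $\rank_t$. Let $S$ be the set of states of this rank and $Y$ the set of states of smaller rank. For $q\in S$, choose a successor of $[q]_{tb}$ with label at most $i$. By \eqref{eq:strict} and the minimality of the rank, it is not a skip node. We assign $q$ a \emph{type} in line $t$ according to the chosen edge.
\begin{enumerate}
\item[(a)] Reset. Then $q\in T_t\cap\Pre(Z_{t^+})$.
\item[(b)] Step. Then $q\in\Pre(Y)$ by \eqref{eq:strict}.
\item[(c)] Free. Then $q\in F_b\cap\Pre(S\cup Y)$.
\item[(d)] Enter $C$. Then $\ell([C]_{tb})\le i$, so $C\subseteq S\cup Y$ by \eqref{eq:norm}, and hence $q\in\Pre(S\cup Y)$. Some successor of $[C]_{tb}$ has label at most $i$. So $C$ has an exit in $S\cup Y$ or, by \eqref{eq:strict}, $C$ intersects $Y$.
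\end{enumerate}
States of types (c) and (d) are not in $A_b$. Let $S_0$ be the set of states in $S$ of type (a) or (b).

\begin{lemma}\label{lem:path}
From every state of $S$ there is a path within $S\cup Y$ to $S_0\cup Y$.
\end{lemma}

\begin{proof}
Suppose that the set $U$ of states of $S$ without such a path is non-empty. Its states have type (c) or (d), so $U\cap A_b=\emptyset$ and $U\subseteq\Pre(S\cup Y)$. Every successor in $S\cup Y$ of a state of $U$ is again in $U$. Hence $U\subseteq\Pre(U)$.

Let $C'$ be a bottom strongly connected component of the graph induced by $U$. Then $C'$ is an end component avoiding $A_b$, so $C'\subseteq C$ for some $C\in\Cc_b$. Its states are not in $F_b$, so they have type (d) and $C\subseteq S\cup Y$. The set $C'$ is closed under taking successors in $S\cup Y$, and $C$ is strongly connected. Thus $C=C'$. But then $C$ is disjoint from $Y$ and has no exit in $S\cup Y$, contradicting~(d).\qed
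\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:sound}}
The memory holds a line $t$, initially $1$. It changes to $t^+$ exactly when the play leaves a state, of either player, that has type (a) in line $t$. At a system state of type (a), the strategy moves into $Z_{t^+}$. At type (b) it moves into $Y$. At types (c) and (d) it moves to the next state of a shortest path as in Lemma~\ref{lem:path}. The ranks and types are found by scanning $\Hh$, and the paths by one backward breadth-first search per line. This takes time $O(mnM)$.

Consider a compliant play starting in $Z_1$. By (a)--(d), the current state is in $Z_t$ whenever the memory is $t$. While the memory stays the same, $\rank_t$ does not increase, and it decreases after each state of type (b).

If the memory changes infinitely often, the play meets every target $T_t$, and so all guarantees. Otherwise the memory and the rank $(i,-b)$ are eventually constant. From then on only types (c) and (d) occur, so the play does not meet $A_b$. Hence the strategy is winning.

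Now let the environment, after an arbitrary finite compliant path, also follow the shortest paths of Lemma~\ref{lem:path} at states of types (c) and (d). Within finitely many moves the rank decreases or a state of type (a) is reached. There are finitely many ranks, so the memory changes infinitely often. The resulting play meets all targets, and these include all assumptions. Hence the strategy is non-conflicting.\qed

\subsection{Completeness}\label{app:complete}

We first work with the labels $\mathbb N$, where $\top+1=\top$. Fix the value of each reset node leaving $[q]_{tb}$ to be $0$ if $q\in W$ and $\top$ otherwise. Let $r$ be the least solution of the inequalities \eqref{eq:measure} at all other nodes. It satisfies these with equality.

Fix a line $t$. Because of the skip edges, the set $Y=\{q\mid r([q]_{tb})\ne\top\}$ is the same for all $b\in B_t$.

\begin{lemma}\label{lem:closure}
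Let $b\in B_t$.
\begin{enumerate}
\item[(i)] $T_t\cap W\subseteq Y$ and $\Pre(Y)\subseteq Y$.
\item[(ii)] If $C\in\Cc_b$ intersects $Y$, then $C\subseteq Y$.
\item[(iii)] Let $S\subseteq Q\setminus(A_b\cup Y)$ satisfy $S\subseteq\Pre(S\cup Y)$, and suppose every state of $S$ has a path to $Y$ within $S\cup Y$. Then $S=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the reset and step edges. Part (ii) follows from the skip edges leaving $[C]_{tb}$ and the enter edges.

For (iii), let $K\in\mathbb N$ bound all finite values of $r$. Lower to at most $K$ the values at $[q]_{tb}$ and $\mv q_{tb}$ for $q\in S$, and at $[C]_{tb}$ for all $C\in\Cc_b$ that intersect $S$. Now $[q]_{tb}$ has value at most $K$ for every $q\in S\cup Y$. We check the inequalities at the lowered nodes.
\begin{itemize}
\item At $\mv q_{tb}$ the inequality holds because $S\subseteq\Pre(S\cup Y)$.
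\item At $[q]_{tb}$ it holds because $q\notin A_b$, so there is a free or an enter edge to a lowered node.
\item A component $C$ that intersects $S$ is disjoint from $Y$ by (ii). So a path from $C\cap S$ to $Y$ within $S\cup Y$ passes an exit of $C$ in $S\cup Y$. This gives the inequality at $[C]_{tb}$.
\end{itemize}
All other inequalities are preserved by monotonicity. Since $r$ is least, $r([q]_{tb})\le K$ for $q\in S$. Thus $S\subseteq Y$, and so $S=\emptyset$.\qed
\end{proof}

\begin{lemma}\label{lem:WY}
$W\subseteq Y$.
\end{lemma}

\begin{proof}
Suppose $q\in W\setminus Y$, and let $f$ be winning and non-conflicting from $q$. Call a finite compliant path from $q$ \emph{bad} if it avoids $Y$. We claim that for every bad path $\alpha$ and every $b\in B_t$, some bad proper extension of $\alpha$ ends in $A_b$.

Let $S$ be the set of last states of bad proper extensions of $\alpha$. The last state of $\alpha$ is not in $\Pre(Y)$, by Lemma~\ref{lem:closure}(i), so $S\ne\emptyset$. Let $s\in S$ be the last state of such an extension $\beta$. Every compliant one-step extension of $\beta$ ends in $S\cup Y$, so $s\in\Pre(S\cup Y)$. Moreover, $\beta$ extends to a compliant play that meets all assumptions, hence all guarantees, and in particular $T_t$. This play stays in $W$, so it reaches $Y$, and from $s$ until then it stays in $S$. If $S\cap A_b=\emptyset$, Lemma~\ref{lem:closure}(iii) gives $S=\emptyset$, a contradiction. This proves the claim.

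Apply the claim repeatedly, with $b$ cycling through $B_t$. We obtain a compliant play that meets $A_b$ for all $b\in B_t$ and avoids $Y$. It stays in $W$, so it avoids $T_t$. For $t\le n$ this contradicts that $f$ is winning. For $t=n+b$ it contradicts $T_t=A_b$.\qed
\end{proof}

The lemma holds for every line. A reset node of value $0$ belongs to a state $q\in W\subseteq\Pre(W)$, so its successor has a finite value. Hence $r$ is a tight measure for $\Hh$ over $\mathbb N$, and it is finite at $[q]_{tb}$ for all $q\in W$. Next we bound how many nodes share a value.

\begin{lemma}\label{lem:weights}
For each line $t$ there is $w\colon\mathbb N\to\mathbb N$ with $\sum_iw(i)\le4N$ such that
\begin{enumerate}
\item[(i)] $w(i)>0$ for every finite value $i$ of $r$ in line $t$, and
\item[(ii)] each layer of line $t$ has at most $2w(i)$ branching nodes of value $i$.
\end{enumerate}
\end{lemma}

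\begin{proof}
Let $b_0=\min B_t$, $x(q)=r([q]_{tb_0})$ and $y(q)=r(\mv q_{tb_0})$. The skip edges show that $r([q]_{tb})$ is non-decreasing in $b\in B_t$, and that it is at most $x(q)+1$ for $b=\max B_t$. So $r([q]_{tb})\in\{x(q),x(q)+1\}$. Taking minima or maxima over successors gives $r(\mv q_{tb})\in\{y(q),y(q)+1\}$.

A skip or step node of priority $1$ leads to layer $(t,b_0)$. Hence every skip node leading to a copy of $[q]$ has value in $\{x(q),x(q)+1\}$, and every step node leading to a copy of $\mv q$ has value in $\{y(q),y(q)+1\}$. For $q\in C\in\Cc_b$, the enter and skip edges give
\[
x(q)\le r([q]_{tb})\le r([C]_{tb})\le x(q)+1 .
\]
Finally, if a reset node leaving $[q]_{tb}$ has value $0$, then $x(q)=0$.

Put
\[
w(i)=|\{q\mid x(q)\in\{i-1,i\}\}|+|\{q\mid y(q)\in\{i-1,i\}\}| .
\]
Each state contributes at most $4$ to $\sum_iw(i)$, and (i) follows from the cases above. For (ii), the nodes $[q]_{tb}$ and $\mv q_{tb}$ of value $i$ number at most $w(i)$ together. The components in $\Cc_b$ are disjoint, so at most $w(i)$ nodes $[C]_{tb}$ have value $i$.\qed
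\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:complete}}
We relabel each line $t$ separately. For the values $i$ with $w(i)>0$, choose disjoint intervals $I_i\subseteq[1;4N]\subseteq L$ with $|I_i|=w(i)$, arranged in increasing order of $i$. Let $\varphi(i)$ be an element of $I_i$ that is divisible by the largest power of $2$, and let $\varphi(\top)=\top$. Put $\tau=\varphi\circ r$ on line $t$.

The map $\varphi$ is strictly increasing. So $\tau$ inherits from $r$ the equalities at branching nodes and at unary nodes of priority $0$, and the strict increase at nodes of priority $1$. Only reset nodes have a successor in another line, and their inequality depends only on which values are finite. Thus $\tau$ is a tight measure over $L$. It is finite at $[q]_{11}$ for $q\in W$ by Lemma~\ref{lem:WY}.

Let $D$ be a block as in \eqref{eq:blocks}, and suppose $\varphi(i)\in D$. No element of $D$ is divisible by $2^j$. By the choice of $\varphi(i)$, the interval $I_i$ contains neither $s2^j$ nor $(s+1)2^j$, so $I_i\subseteq D$. Therefore
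\[
\sum_{i:\ \varphi(i)\in D}w(i)\le|D| .
\]
By Lemma~\ref{lem:weights}(ii), each layer has at most $2|D|$ branching nodes $u$ with $\tau(u)\in D$. Every arc into a node $v$ starts at a branching node in the layer of $v$, and each such node sends at most two arcs to $v$. So at most $4|D|=c(D)$ arcs $(u,v)$ have $\tau(u)\in D$.\qed

\section{Proofs for Parity Games}\label{app:parity}

We use the universal trees of~\cite{JL17}, counting nodes with multiplicity. Let $U(0,h)=\emptyset$, and for $k\ge1$ let $U(k,0)$ consist of the empty tuple. For $k,h\ge1$, the set $U(k,h)\subseteq\mathbb N^h$ has three parts:
\begin{enumerate}
\item a copy of $U(k-1,h)$;
\item a copy of $U(k,h-1)$, with one common first component prepended;
\item another copy of $U(k-1,h)$.
\end{enumerate}
First components are renumbered so that they increase strictly from part to part. The copies of $U(k,h)$ with $k\ge2$ and $h\ge1$ that occur in this recursion are the blocks. Such a block has the three parts as children and capacity $2^{k+1}$. All other non-empty copies are single labels.

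\begin{lemma}\label{lem:embed}
Every multiset of fewer than $2^k$ tuples in $\mathbb N^h$ can be mapped into $U(k,h)$ so that all equalities and strict inequalities between truncations are preserved, and every copy of $U(k',h')$ receives fewer than $2^{k'}$ elements.
\end{lemma}

\begin{proof}
The cases $k=0$, $h=0$ and the empty multiset are trivial. Otherwise let $x$ be a median of the first components. Fewer than $2^{k-1}$ tuples have a smaller first component, and fewer than $2^{k-1}$ have a larger one. By induction, map these two groups into the first and third parts. Map the remaining tuples, with $x$ deleted, into the second part.\qed
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:parity}}
Replace each vertex by a unary node carrying its priority, followed by a branching node of its owner. This gives an equivalent game with $2N$ nodes and $O(N^2)$ edges. Let $k=\lceil\log_2(2N+1)\rceil$ and $L=U(k,h)$.

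By Proposition~\ref{prop:jur}, the least measure over $[0;N]^h$ is finite exactly on the winning region of the system, and it is tight. Apply Lemma~\ref{lem:embed} to the multiset of its finite values. The result is a tight measure $\tau$ over $L$ that is finite on the same nodes. It respects the capacities, because each node sends at most two arcs to any given node. By Theorem~\ref{thm:lift} and Proposition~\ref{prop:jur}, the computed measure is finite exactly on the winning region.

Let $\Gamma(k,h)$ be the sum of the capacities of all blocks of $U(k,h)$. Then $\Gamma(0,h)=\Gamma(k,0)=0$ and
\[
\Gamma(k,h)\le2^{k+1}+2\Gamma(k-1,h)+\Gamma(k,h-1).
\]
By induction, $\Gamma(k,h)\le2^{k+1}\big(\binom{k+h}{h}-1\big)$, and $2^k=O(N)$. Both $|L|$ and the number of blocks are $O(\Gamma(k,h))$. The maps $g_p$ can be tabulated in time $O(h|L|)=O(N|L|)$ by scanning $L$ in order. The time bound of Theorem~\ref{thm:lift} is therefore $O\big(N^2\binom{k+h}{h}\big)$.\qed

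\end{document}
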